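\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Rad}{\mathfrak{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rs}{r^\star}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\asinh}{asinh}

\title{\textbf{Sharp efficiency bounds for semi-supervised learning under arbitrary overlap and black-box nuisance errors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

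\begin{abstract}
When labels are scarce and selected on covariates, existing efficiency theory needs an integrable inverse propensity score, a Lindeberg condition and negligible nuisance bias. We remove all three requirements. For any propensity score, and any pointwise or integral error bounds on black-box nuisance estimates, we determine the minimax length of an equal-tailed confidence interval, including its leading constant. The length is the value of a finite-dimensional convex program. For smooth targets it is attained by a reweighted augmented inverse probability weighting estimator whenever the outcome model is uniformly consistent, however slowly. With a known propensity score and a sup-norm error bound, the optimal weights are exactly the clipped ones. For the mean under a known covariate law, we also treat inconsistent outcome models. There we give finite-sample upper and lower bounds whose ratio depends only on the confidence level and the sample size, and tends to one at high confidence. A counterexample shows that the Gaussian constant can fail at a fixed level when a few labels dominate.
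\end{abstract}

\section{Introduction}

Many studies record covariates on a large population and outcomes on a small, selected part of it. If selection depends only on the covariates, population parameters can be estimated by augmented inverse probability weighting (\texttt{AIPW}). The resulting precision depends on the propensity score $\pi$, which may be small everywhere and far smaller in some regions than in others.

\citet{testa} study this problem for general targets, with $n$ labeled and $N$ unlabeled units. Put $m=n+N$ and $a^{-1}=\E[1/\pi(X)]$. Their Theorems 3.4 and 3.6 show that \texttt{AIPW} is asymptotically normal at rate $\sqrt{ma}$, and their Theorem 3.12 shows that it is efficient among regular estimators. They assume that $ma\to\infty$, that the influence function has variance of order $1/a$ and satisfies a Lindeberg condition, and that the nuisance remainder is $o_\PP((ma)^{-1/2})$. Their efficiency theorem also assumes that a least favorable submodel exists.

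These conditions leave out much of the problem. A propensity score whose density is positive at zero already has $a=0$, and flexible learners trained on few labels need not make the remainder negligible. We ask for the best possible precision in every such case, down to the constant. Our answer is one formula. It equals the classical bound in the classical regime, and it stays finite and sharp outside it.

\subsection{Related work}

\textbf{Decaying and weak overlap.} The decaying-overlap framework is due to \citet{zhang}. \citet{khan} show that weak overlap can rule out root-$m$ estimation, and \citet{mawang} analyze trimmed weighting under heavy tails. \citet{dorn} gives black-box rate conditions under which thresholded \texttt{AIPW} has valid Wald intervals when the propensity score has a polynomial tail. He also shows that these conditions are necessary for those intervals. Our lower bounds concern all estimators and assume no form for the tail.

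\textbf{Off-policy evaluation.} \citet{wang} and \citet{mazhu} give minimax bounds for a known logging policy. \citet{mou} prove a lower bound without overlap for convex symmetric outcome classes, and match it for reproducing kernel Hilbert spaces. These results hold up to constant factors.

\textbf{Structure-agnostic estimation.} \citet{bkw} introduced models defined only by the accuracy of pilot estimates. Under strict overlap, \citet{jin} prove that $m^{-1/2}$ plus the product of the two pilot errors is the minimax rate for treatment effects and many other functionals. Recent work refines the rates for partially linear models \citep{gu,hu} and studies admissibility \citep{liu}. To our knowledge, neither the dependence on overlap nor the exact constant in the presence of non-negligible nuisance bias was known for the missing-data problem.

\textbf{Linear functionals over convex models.} Our optimality criterion is that of \citet{huber}. The duality between bias--variance trade-offs and two-point tests comes from \citet{donoho} and \citet{jn}. \citet{ak18,ak21} use it to build optimal intervals for convex classes of regression functions, and \citet{dech} derives minimax linear shrinkage weights for bounded stratum effects. \citet{vpz} match the two-point bound at the exponential scale for heavy-tailed means. Our model is not convex, because both nuisances are uncertain. We convexify it with random fine partitions, an idea found in \citet{rr}, \citet{bkw} and \citet{jin}. The convexified model resembles the hidden-confounder model of \citet{long}.

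\subsection{Our contributions}

\begin{itemize}
\item \textbf{An exact bound under arbitrary overlap.} We define a quantity $\rs$ and prove that it is the local asymptotic minimax half-length of a confidence interval (Theorem~\ref{th:eff}). Nothing is assumed about the size of the propensity score or the consistency of its estimate.
\item \textbf{An estimator that attains it.} A data-tuned version of \texttt{AIPW} is asymptotically normal without a Lindeberg hypothesis and attains $\rs$ (Theorem~\ref{th:upper}).
\item \textbf{Inconsistent outcome models.} For the mean we obtain finite-sample bounds under second moments alone, and sharp constants in two further regimes (Theorem~\ref{th:finite}). Proposition~\ref{prop:counter} shows that the Gaussian formula does not hold universally.
\item \textbf{Explicit consequences.} We find the optimal clipping rule, a necessary and sufficient condition for the classical bound to be correct, and the exact constant for the product rate (Section~\ref{sec:ex}).
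\end{itemize}
Table~\ref{tab} compares these results with the closest ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Work} & \textbf{Overlap} & \textbf{Propensity score} & \textbf{Optimality}\\
\midrule
\citet{testa} & $a>0$, Lindeberg & negligible remainder & exact constant\\
\citet{dorn} & polynomial tail & black box & for Wald intervals\\
\citet{mou} & not required & not used & up to constants\\
\citet{jin} & strict & black box & up to constants\\
This paper & arbitrary & black box & exact constant\\
\bottomrule
\end{tabular}
\caption{Position of our results.}\label{tab}
\end{table}

\subsection{Organization}
Section~\ref{sec:setup} defines the model and the criterion. Section~\ref{sec:main} states the general results, and Section~\ref{sec:ex} evaluates the bound. Section~\ref{sec:end} discusses what remains open. All proofs are in the Supplementary Material.

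\section{Problem setup}\label{sec:setup}

We observe $m=n+N$ independent copies of $(X,R,RY)$. The indicator $R\in\{0,1\}$ marks labeled units and is independent of $Y$ given $X$. The data law is determined by the law $P$ of $(X,Y)$ and by $\pi(x)=\PP[R=1\mid X=x]$. Unless stated otherwise, all objects may change with $m$.

The target $\theta(P)$ is real, for instance one coordinate of a vector. We work with a known \textit{pseudo-outcome} $Z=Z(X,Y)$. For the mean, $Z=Y$. For a general target, $Z=\tilde\theta+\tilde\varphi(X,Y)$ is a pilot estimate plus an estimated full-data influence function. Then $\theta(P)-\E_PZ$ is the full-data von Mises remainder, which does not involve $\pi$.

We are given pilots $\hat\mu(x)$ for $\E_P[Z\mid X=x]$ and $\hat\pi(x)$ for $\pi(x)$. All pilots come from independent data and are treated as fixed. Their accuracy is described by a \textit{budget} with two parts. The first consists of measurable functions
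\[
\sigma>0,\qquad 0\le\epsilon\le\sigma,\qquad 0\le\pi_-\le\hat\pi\le\pi_+\le1,
\]
which define rectangles $D_x=[0,\epsilon(x)]\times[\pi_-(x),\pi_+(x)]$. The second is a fixed number $J\ge0$ of losses $\ell_j(x,e,p)\ge0$. Each loss is measurable in $x$, continuous on $D_x$, nondecreasing in $e$, and zero at $(e,p)=(0,\hat\pi(x))$. We put $\kappa=\sup_x\epsilon(x)/\sigma(x)\le 1$.

\begin{assumption}[Admissible laws]\label{ass:adm}
Let $f(x)=\E_P[Z\mid X=x]-\hat\mu(x)$.
\begin{enumerate}[label=\textbf{\alph*.}]
\item \textbf{Pointwise errors.} $(|f(X)|,\pi(X))\in D_X$ almost surely.
\item \textbf{Integrated errors.} $\E_P[\ell_j(X,|f(X)|,\pi(X))]\le1$ for $j=1,\dots,J$.
\end{enumerate}
\end{assumption}

\begin{remark}
A known propensity score corresponds to $\pi_-=\pi_+$, and sup-norm guarantees to $J=0$. Mean squared errors correspond to $\ell_1=e^2/\delta_\mu^2$ and $\ell_2=(p/\hat\pi(x)-1)^2/\delta_\pi^2$. Other powers, weighted norms and additive propensity errors are covered as well. The function $\sigma$ will bound the conditional root mean square of $Z-\hat\mu(X)$, so requiring $\epsilon\le\sigma$ costs nothing. The propensity score may be arbitrarily small, or zero.
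\end{remark}

Fix $\alpha\in(0,1/2)$. The \textit{minimax radius} of a set $\M$ of pairs $(P,\pi)$ is
\[
\Rad(\M)=\inf\Big\{r:\ \text{some }\hat\theta\text{ has }\ \sup_{\M}\max_{\pm}\PP\big[\pm(\hat\theta-\theta(P))>r\big]\le\alpha\Big\},
\]
where estimators may be randomized. This is the half-length of the shortest fixed-length interval that misses on each side with probability at most $\alpha$. In a regular problem with efficiency bound $V$, its local value is asymptotically $z\sqrt{V/m}$, where $z=\Phi^{-1}(1-\alpha)$.

\subsection{Notation}
We write $\Phi$ for the standard normal distribution function, $\V$ for variance and $\ell=(\ell_1,\dots,\ell_J)$. The argument $X$ is often omitted inside expectations. The relation $\sim$ means that a ratio tends to one, and $\asymp$ that it is bounded above and below by positive constants. The letter $C$ denotes constants that do not depend on $m$.

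\section{Learning under arbitrary overlap}\label{sec:main}

\subsection{The bound}

We use two choices of a convex function $\chi$ and of constants $b$ and $v$:
\[
\begin{array}{llll}
\text{Gaussian case:} & \chi(u)=u^2/2, & b=z^2/2, & v^2=\V[\hat\mu(X)];\\[2pt]
\text{Hellinger case:} & \chi(u)=\sqrt{1+u^2}-1, & b=\log(1/\alpha), & v=0.
\end{array}
\]
For $t>0$ and $\lambda\in[0,\infty)^J$, define
\begin{align}
H(x;t,\lambda)&=\min_{w\ge0}\ \max_{(e,p)\in D_x}\Big\{e\,|1-pw|+t\,p\,\chi\Big(\frac{w\sigma(x)}{t}\Big)-\lambda^T\ell(x,e,p)\Big\},\label{eq:H}\\
L(t,\lambda)&=\frac{bt}{m}+\frac{v^2}{2t}+\|\lambda\|_1+\E[H(X;t,\lambda)].\label{eq:L}
\end{align}
Our bound is $\inf_{t,\lambda}L$. We call it $\rs$ in the Gaussian case and $r^\circ$ in the Hellinger case.

The objective in \eqref{eq:H} is continuous in $w$, and either constant or coercive. It therefore has a measurable minimizer $w_{t,\lambda}(x)$ \citep[Theorem 14.37]{rw}. In the Gaussian case it is nondecreasing for $w\ge t\epsilon/\sigma^2$, so we take
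\begin{equation}\label{eq:cap}
w_{t,\lambda}\,\sigma\le t\epsilon/\sigma\le t\kappa .
\end{equation}
The choices $w=0$ and $(e,p)=(0,\hat\pi)$ show that $0\le H\le\epsilon$. Also, $H$ is nonincreasing in $t$ and in each $\lambda_j$. Integrating \eqref{eq:H} shows that, with $w=w_{t,\lambda}$, every admissible law satisfies
\begin{equation}\label{eq:key}
\E\big[|f|\,|1-\pi w|\big]+t\,\E\big[\pi\chi(w\sigma/t)\big]\le\E H+\|\lambda\|_1 .
\end{equation}
The first term on the left controls the bias of \texttt{AIPW} with weight $w$. The second controls its fluctuations.

The bound has a dual description. A \textit{mixture} is a real number $u$ together with a finite list $(f_k,\pi_k)_{k=1}^M$ of measurable functions such that $(|f_k(x)|,\pi_k(x))\in D_x$. Write $\av{\cdot}$ for the average over $k$. Put $\bar\pi=\av{\pi}$ and $\bar f=\av{\pi f}/\bar\pi$, with $0/0=0$, and define
\[
\tau=\E\av{f}+uv,\qquad I=\E\big[\bar\pi\,\chi^*(\bar f/\sigma)\big]+\frac{u^2}{2},\qquad q_j=\E\av{\ell_j(X,|f|,\pi)} .
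\]
The convex conjugate $\chi^*(y)$ is $y^2/2$ in the Gaussian case and $1-\sqrt{1-y^2}$ in the Hellinger case. One may think of $k$ as a hidden covariate. The target moves by $\tau$, while the labels reveal only the shift $\bar f$, and $I$ measures how visible the perturbation is. Let
\[
\Psi(i,c)=\sup\{\tau:\ I\le i,\ q\le c\}.
\]

\begin{proposition}[Duality]\label{prop:dual}
Let $\E\epsilon$ and $v$ be finite. In both cases, $\inf L=\Psi(b/m,\one)$. Moreover $\Psi(ai,ac)\ge a\Psi(i,c)$ for $a\in(0,1)$ and positive $i,c$.
\end{proposition}

\subsection{Estimation and inference}

We now work in the Gaussian case. The covariate law enters the optimal weights only through $(t,\lambda)$, which we tune on a vanishing fraction of the sample. Let
\[
\kappa_1=\kappa+m^{-1/2},\qquad m_0=\lceil\kappa_1m\rceil,\qquad \eta=\kappa_1^{1/(J+6)} .
\]
Let $\hat L$ be \eqref{eq:L} computed under the empirical law of $X_1,\dots,X_{m_0}$, and let $\hat r=\inf\hat L$. Choose $(\tilde t,\tilde\lambda)$ with $\hat L(\tilde t,\tilde\lambda)\le\hat r+\eta m^{-1/2}$. Set $\hat t=\tilde t+2\eta\hat rm/b$ and $\hat\lambda=\tilde\lambda+2\eta\hat r\one$. The estimator is
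\begin{equation}\label{eq:est}
\hat\theta=\frac1{m-m_0}\sum_{i>m_0}\Big\{\hat\mu(X_i)+R_i\,w_{\hat t,\hat\lambda}(X_i)\big(Z_i-\hat\mu(X_i)\big)\Big\}.
\end{equation}

\begin{assumption}[Inference]\label{ass:inf}
For a constant $K$:
\begin{enumerate}[label=\textbf{\alph*.}]
\item $\kappa\to0$.
\item $\E[(Z-\hat\mu)^2\mid X]\le(1+o(1))\sigma^2$ uniformly in $X$, $\E[|Z-\hat\mu|^3\mid X]\le K\sigma^3$, and $\E[\hat\mu^4+\sigma^2]\le K$.
\item $\rs\ge m^{-1/2}/K$ and $\theta(P)-\E_PZ=o(\rs)$.
\end{enumerate}
\end{assumption}

\begin{remark}
Part \textbf{a} asks for uniform consistency of $\hat\mu$, with no rate. The first half of part \textbf{c} holds whenever $v$ is bounded away from zero, since $\rs\ge zv/\sqrt m$. The second half is automatic for the mean.
\end{remark}

\begin{theorem}[Asymptotic normality under arbitrary overlap]\label{th:upper}
Consider any sequence of budgets and laws satisfying Assumptions~\ref{ass:adm} and \ref{ass:inf}. Then $\hat r/\rs\to1$ in probability. There are functions $\beta$ and $s\ge0$ of $X_1,\dots,X_{m_0}$, with
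\[
|\beta|+zs\le1+o_\PP(1),
\]
such that the conditional law of $(\hat\theta-\theta(P))/\rs$ is within $o_\PP(1)$ of $\mathcal N(\beta,s^2)$ in bounded-Lipschitz distance. In particular, for every $c>1$,
\[
\limsup_{m\to\infty}\ \max_\pm\PP\big[\pm(\hat\theta-\theta(P))>c\,\rs\big]\le\Phi(-cz)<\alpha .
\]
The same inequality holds with $\hat r$ in place of $\rs$.
\end{theorem}

No Lindeberg condition is needed, because \eqref{eq:cap} makes the optimal weights satisfy one.

\subsection{Semiparametric efficiency}

We next show that no estimator does better, even locally. Fix a full-data law $P^\star$ that does not depend on $m$. Let $\theta^\star=\theta(P^\star)$, and let $\varphi$ be the full-data influence function, with $\E^\star\varphi=0$. Center the problem at $P^\star$ by taking
\[
Z=\theta^\star+\varphi,\qquad \hat\mu=\E^\star[Z\mid X],\qquad \sigma^2=\V^\star[Z\mid X].
\]
The rest of the budget, including $\hat\pi$, varies freely with $m$. For $s$ with mean zero and $\|s\|_\infty<1$, write $dP_s=(1+s)\,dP^\star$ and
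\[
\|s\|_*=\E^\star\big[\sigma\,\V^\star[s\mid X]^{1/2}\big]+\big\|\E^\star[s\mid X]\big\|_2 .
\]

\begin{assumption}[Efficiency]\label{ass:eff}\leavevmode
\begin{enumerate}[label=\textbf{\alph*.}]
\item $P^\star_X$ is non-atomic, $\sigma>0$, $\E^\star\varphi^4<\infty$, and $\E^\star[|Z-\hat\mu|^3\mid X]\le K\sigma^3$.
\item $\theta(P_s)=\theta^\star+\E^\star[s\varphi]+o(\|s\|_*)$, uniformly as $\|s\|_\infty\to0$.
\item For some $\varrho_0>0$ and every $h$, the map $s\mapsto\theta(P_s)$ is weak$^*$ continuous on the set $\{s:\|s\|_\infty\le\varrho_0,\ \E^\star[s\mid X]=h\}$.
\end{enumerate}
\end{assumption}

This assumption does not involve the propensity score. Supplementary Section~\ref{sec:targets} verifies parts \textbf{b} and \textbf{c} for means, least squares coefficients, quantiles and smooth functions of moments.

Compute $\rs$ under $P^\star_X$. Let $\M_m(\varrho)$ be the set of admissible pairs $(P_s,\pi)$ with $\|s\|_\infty\le\varrho$ and $|\theta(P_s)-\E_{P_s}Z|\le\varrho\,\rs$.

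\begin{theorem}[Sharp efficiency bound]\label{th:eff}
Let Assumption~\ref{ass:eff} hold. Take any sequence of budgets with $\kappa\to0$ and $\liminf\sqrt m\,\rs>0$. Then $\liminf\Rad(\M_m(\varrho))/\rs\ge1$ for every fixed $\varrho\in(0,1)$. If $\varrho_m\to0$ slowly enough, then
\[
\Rad(\M_m(\varrho_m))\sim\rs ,
\]
and the estimator \eqref{eq:est} attains this radius.
\end{theorem}

The lower bound covers irregular estimators as well as regular ones. The least favorable alternatives are constructed in the proof.

\subsection{Inconsistent outcome models}

We now drop the condition $\kappa\to0$. Let $Z=Y$ and $\theta(P)=\E_PY$. Fix a non-atomic covariate law with $\E[|\hat\mu|+\sigma]<\infty$ and treat it as known, which idealizes an abundant unlabeled sample. Let $\M^\circ$ be the set of all admissible pairs with this covariate law and with
\[
\E[(Y-\hat\mu)^2\mid X]\le\sigma^2 .
\]
For fixed $K\ge1$, let $\M^\circ_K$ be the subset on which also $\E[|Y-\hat\mu|^3\mid X]\le K\sigma^3$. In this subsection $\rs$ is computed with $v=0$.

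\begin{theorem}[Arbitrary budgets]\label{th:finite}\leavevmode
\begin{enumerate}[label=\textbf{\alph*.}]
\item Let $y>0$ solve $y+\sqrt{2y}=\log(1/(2\alpha))$. For every $m$, every $\alpha\in(0,1/2)$ and every budget,
\[
\frac{y}{(1+y/m)\log(1/\alpha)}\;r^\circ\ \le\ \Rad(\M^\circ)\ \le\ r^\circ .
\]
For any $(t,\lambda)$, the Hellinger-case radius $L(t,\lambda)$ is achieved by
\begin{equation}\label{eq:asinh}
\hat\theta^\circ=\E\hat\mu+\frac tm\sum_{i=1}^m\asinh\Big(\frac{R_i\,w_{t,\lambda}(X_i)\,(Y_i-\hat\mu(X_i))}{t}\Big).
\end{equation}
\item Fix $\alpha$. Suppose that, along a sequence of budgets, the Gaussian-case $L$ has a minimizer $(t,\lambda)$ with $t>0$ and $\bar\kappa=\sup_xw_{t,\lambda}(x)\sigma(x)/t\to0$. Then $\Rad(\M^\circ_K)\sim\rs$.
\end{enumerate}
\end{theorem}

\begin{remark}
The factor in part \textbf{a} does not depend on the overlap or on the budget. It exceeds $0.36$ for $\alpha=0.025$ and $m\ge100$. It tends to one if $\alpha\to0$ and $\log(1/\alpha)=o(m)$, so $r^\circ$ is exact at high confidence. The estimator \eqref{eq:asinh} follows the exponential-moment constructions of \citet{catoni} and \citet{jn}. Since $y^2/2\le1-\sqrt{1-y^2}\le y^2$, Proposition~\ref{prop:dual} gives $r^\circ\asymp\rs$ for fixed $\alpha$.

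Part \textbf{b} applies when no single label has a visible effect on the estimate. For example, with a known constant $\pi$, $J=0$ and $\epsilon=\sigma=1$, one has $\bar\kappa=z/\sqrt{m\pi}$ once $m\pi\ge z^2$.
\end{remark}

One might hope that $\Rad\sim\rs$ always holds, or at least that mean-square consistency of $\hat\mu$ suffices. It does not.

\begin{proposition}[Failure of the Gaussian constant]\label{prop:counter}
There are budgets with a known constant propensity score, $m\pi\to\infty$ and $\E\epsilon^2\to0$, for which $\Rad(\M^\circ_K)\ge1.14\,\rs$ at $\alpha=1/4$ for all large $m$. There are others for which $\Rad(\M^\circ_K)\le0.997\,\rs$ at $\alpha=0.025$.
\end{proposition}

\section{Examples}\label{sec:ex}

We evaluate $\rs$ for the most common budgets. Section~\ref{sec:main} then turns each formula into a minimax statement.

\subsection{Pointwise error bounds}

Let $J=0$. Put $p_0=(\pi_++\pi_-)/2$, $d=(\pi_+-\pi_-)/2$ and $c=\sigma^2/(t\epsilon)$. Where $\epsilon=0$, both $w$ and $H$ vanish.

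\begin{corollary}[Optimal clipping]\label{cor:clip}
Where $\epsilon>0$, an optimal weight and the value of \eqref{eq:H} are
\[
w=1\Big/\max\Big\{c,\ \frac{p_0+\sqrt{p_0^2+2dc}}2\Big\},\qquad H=\epsilon\Big\{1-\pi_-\Big(w-\frac{cw^2}2\Big)\Big\}.
\]
Moreover, $H$ lies between $1/4$ and $1$ times $\epsilon\min\{1,(c+d)/p_0\}$. If $\pi$ is known, then $w=1/\max\{\pi,c\}$.
\end{corollary}

\begin{corollary}[When the classical bound is correct]\label{cor:classical}
Let $\pi$ be known, with $V=v^2+\E[\sigma^2/\pi]<\infty$. Put $t_0=\sqrt{mV}/z$ and
\[
\mathcal D=\frac1V\,\E\Big[\frac{\sigma^2}{\pi}\Big(1-\frac{t_0\epsilon\pi}{\sigma^2}\Big)_+^2\Big].
\]
Then
\[
1-\sqrt{\mathcal D}\ \le\ \frac{\rs}{z\sqrt{V/m}}\ \le\ 1-\frac{\mathcal D}{2}.
\]
Hence $\rs\sim z\sqrt{V/m}$ if and only if $\mathcal D\to0$.
\end{corollary}

Here $V$ is the efficiency bound of \citet{testa}. Their Lindeberg condition gives $\mathcal D\to0$ when $\epsilon=\kappa\sigma$ and $\kappa$ vanishes slowly enough, so their constant is a special case of ours. The next result concerns propensity scores for which $V=\infty$.

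\begin{corollary}[Heavy tails]\label{cor:tail}
Let $\sigma=1$, let $\epsilon$ be constant and let $v$ be bounded. Let $\hat\pi=\bar aU$, where $\bar a\le1/2$ and $\PP[U\le u]=u^\gamma$ on $[0,1]$ for a fixed $\gamma\in(0,1)$. Suppose that $m\bar a\epsilon^2\to\infty$. If $\pi=\hat\pi$ is known, then
\[
\rs\sim\frac{\epsilon}{1-\gamma}\Big(\frac{(1-\gamma^2)z^2}{2\gamma\,m\bar a\epsilon^2}\Big)^{\gamma/(1+\gamma)} .
\]
If it is known only that $|\pi-\hat\pi|\le\delta$, where $\delta\le\bar a$, then
\[
\rs\asymp\epsilon\,(m\bar a\epsilon^2)^{-\gamma/(1+\gamma)}+\epsilon\,(\delta/\bar a)^\gamma .
\]
\end{corollary}

For fixed $\bar a$ and $\epsilon=\delta$, the two terms cross at $\epsilon\asymp m^{-1/(3+\gamma)}$. This is the threshold that \citet{dorn} finds for Wald intervals, whose tail index is $\gamma_0=1+\gamma$. Our result shows that it is a threshold for all estimators.

\subsection{Mean squared error bounds}

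\begin{corollary}[The product rate]\label{cor:l2}
Let $\sigma=1$, $\epsilon=\kappa$, $0<\hat\pi\le2/3$ and $\pi_\pm=(1\pm d)\hat\pi$ for a constant $d\le1/2$. Impose $\|f\|_2\le\delta_\mu$ and $\|\pi/\hat\pi-1\|_2\le\delta_\pi$, where $0<\delta_\mu\le\kappa$ and $0<\delta_\pi\le d$.
\begin{enumerate}[label=\textbf{\alph*.}]
\item With constants depending only on $\alpha$,
\[
\rs\asymp\frac v{\sqrt m}+\delta_\mu\delta_\pi+r_0,\qquad\text{where } r_0>0\text{ solves }\quad r_0^2=\E\min\Big\{\frac1{m\hat\pi+\delta_\mu^{-2}},\ \kappa r_0\Big\}.
\]
\item Suppose that $d\to0$ and $V=v^2+\E[1/\hat\pi]<\infty$. Suppose also that, for every $c>0$,
\[
V^{-1}\E\big[\hat\pi^{-1}\one\{\hat\pi^{-1}>c\,\delta_\mu\sqrt{mV}\}\big]\to0 .
\]
Then $\rs\sim\delta_\mu\delta_\pi+z\sqrt{V/m}$.
\end{enumerate}
\end{corollary}

In part \textbf{a}, $r_0^{-2}$ replaces the effective sample size $ma=1/\E[(m\pi)^{-1}]$. Part \textbf{b} shows that the Cauchy--Schwarz bound on the \texttt{AIPW} bias cannot be improved, even by a constant factor. Under strict overlap, its tail condition holds as soon as $\delta_\mu\sqrt m\to\infty$. It also shows that the classical bound is attainable over this model only if $\delta_\mu\delta_\pi=o(\sqrt{V/m})$.

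\section{Conclusions}\label{sec:end}

The efficiency bound for semi-supervised inference extends to every degree of overlap and to non-negligible nuisance errors. It is exact when the outcome model is uniformly consistent. For the mean under a known covariate law, we also have exact constants when individual labels are negligible and when the confidence level is high.

One regime is not settled exactly. At a fixed level, when a few labels dominate, the Gaussian formula can fail, and Theorem~\ref{th:finite} determines the radius only up to a universal factor. We do not determine exact constants for squared error. Our hypotheses also do not contain those of \citet{testa}: our procedure needs stated error budgets and independently trained pilots, whereas theirs needs no budgets and allows cross-fitting.

\begin{thebibliography}{99}\small
\bibitem[Armstrong and Koles\'ar(2018)]{ak18} T.~Armstrong and M.~Koles\'ar. Optimal inference in a class of regression models. \emph{Econometrica}, 86, 2018.
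\bibitem[Armstrong and Koles\'ar(2021)]{ak21} T.~Armstrong and M.~Koles\'ar. Finite-sample optimal estimation and inference on average treatment effects under unconfoundedness. \emph{Econometrica}, 89, 2021.
\bibitem[Balakrishnan et~al.(2023)]{bkw} S.~Balakrishnan, E.~Kennedy and L.~Wasserman. The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116, 2023.
\bibitem[Catoni(2012)]{catoni} O.~Catoni. Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48, 2012.
\bibitem[Chernozhukov et~al.(2021)]{long} V.~Chernozhukov, C.~Cinelli, W.~Newey, A.~Sharma and V.~Syrgkanis. Long story short: omitted variable bias in causal machine learning. arXiv:2112.13398, 2021.
\bibitem[de Chaisemartin(2021)]{dech} C.~de Chaisemartin. Trading-off bias and variance when the size of the treatment effect is bounded. arXiv:2105.08766, 2021.
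\bibitem[Donoho(1994)]{donoho} D.~Donoho. Statistical estimation and optimal recovery. \emph{Ann. Statist.}, 22, 1994.
\bibitem[Dorn(2026)]{dorn} J.~Dorn. How much weak overlap can doubly robust t-statistics handle? arXiv:2504.13273, version of September 2026.
\bibitem[Gu et~al.(2026)]{gu} Y.~Gu, Q.~Yin, T.~Cai and J.~Fan. Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368, 2026.
\bibitem[Hu and Simchi-Levi(2026)]{hu} H.~Hu and D.~Simchi-Levi. Sharp structure-agnostic minimax risk for partial linear models. arXiv:2609.07997, 2026.
\bibitem[Huber(1968)]{huber} P.~Huber. Robust confidence limits. \emph{Z. Wahrsch. Verw. Gebiete}, 10, 1968.
\bibitem[Jin and Syrgkanis(2025)]{jin} J.~Jin and V.~Syrgkanis. Sharp structure-agnostic lower bounds for general linear functional estimation. arXiv:2512.17341, 2025.
\bibitem[Juditsky and Nemirovski(2009)]{jn} A.~Juditsky and A.~Nemirovski. Nonparametric estimation by convex programming. \emph{Ann. Statist.}, 37, 2009.
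\bibitem[Khan and Tamer(2010)]{khan} S.~Khan and E.~Tamer. Irregular identification, support conditions, and inverse weight estimation. \emph{Econometrica}, 78, 2010.
\bibitem[Liu et~al.(2026)]{liu} L.~Liu, R.~Mukherjee and J.~Robins. On the asymptotic inadmissibility of double machine learning estimators under structure-agnostic models. arXiv:2606.22391, 2026.
\bibitem[Ma et~al.(2022)]{mazhu} C.~Ma, B.~Zhu, J.~Jiao and M.~Wainwright. Minimax off-policy evaluation for multi-armed bandits. \emph{IEEE Trans. Inform. Theory}, 68, 2022.
\bibitem[Ma and Wang(2020)]{mawang} X.~Ma and J.~Wang. Robust inference using inverse probability weighting. \emph{J. Amer. Statist. Assoc.}, 115, 2020.
\bibitem[Mou et~al.(2023)]{mou} W.~Mou, P.~Ding, M.~Wainwright and P.~Bartlett. Kernel-based off-policy estimation without overlap: instance optimality beyond semiparametric efficiency. arXiv:2301.06240, 2023.
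\bibitem[Robins and Ritov(1997)]{rr} J.~Robins and Y.~Ritov. Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Stat. Med.}, 16, 1997.
\bibitem[Rockafellar and Wets(1998)]{rw} R.~T.~Rockafellar and R.~Wets. \emph{Variational Analysis}. Springer, 1998.
\bibitem[Sion(1958)]{sion} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.}, 8, 1958.
\bibitem[Testa et~al.(2025)]{testa} L.~Testa, Q.~Xu, J.~Lei and K.~Roeder. Semiparametric semi-supervised learning for general targets under distribution shift and decaying overlap. arXiv:2505.06452, 2025.
\bibitem[van Parys and Zwart(2026)]{vpz} B.~van Parys and B.~Zwart. Optimal estimators for heavy-tailed mean estimation via convex analysis. arXiv:2606.27899, 2026.
\bibitem[Wang et~al.(2017)]{wang} Y.-X.~Wang, A.~Agarwal and M.~Dud\'ik. Optimal and adaptive off-policy evaluation in contextual bandits. \emph{ICML}, 2017.
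\bibitem[Zhang et~al.(2023)]{zhang} Y.~Zhang, A.~Chakrabortty and J.~Bradic. Double robust semi-supervised inference for the mean: selection bias under MAR labeling with decaying overlap. \emph{Inf. Inference}, 12, 2023.
\end{thebibliography}

\clearpage
\appendix
\section*{Supplementary Material}

\section{Proofs of main statements}

The proofs use three lemmas from Section~\ref{sec:lemmas}. The lower bounds share the following reduction. Suppose that two priors on the model have $\theta>\theta_0+r$ and $\theta<\theta_0-r$, respectively. An estimator with radius $r$ then gives a test $\one\{\hat\theta>\theta_0\}$ whose two error probabilities sum to at most $2\alpha$.

\subsection{Proof of Proposition~\ref{prop:dual}}

\textbf{A pointwise game.} Fix $x$, $t$ and $\lambda$. For a probability measure $\nu$ on the rectangle $[-\epsilon,\epsilon]\times[\pi_-,\pi_+]$ and for $w\in\mathbb R$, let
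\[
G(w,\nu)=\int\big\{f(1-pw)+tp\,\chi(w\sigma/t)-\lambda^T\ell(x,|f|,p)\big\}\,d\nu(f,p).
\]
Optimizing the sign of $f$ gives $\inf_w\max_\nu G=H(x;t,\lambda)$, since a negative $w$ is no better than $|w|$. Put $\bar\pi=\int p\,d\nu$ and $\bar f=\int pf\,d\nu/\bar\pi$. The definition of $\chi^*$ gives
\[
h(\nu):=\inf_wG(w,\nu)=\int(f-\lambda^T\ell)\,d\nu-t\,\bar\pi\,\chi^*(\bar f/\sigma).
\]
The function $G$ is continuous and convex in $w$. It is continuous and affine in $\nu$, which ranges over a weakly compact convex set. The minimax theorem of \citet{sion} allows the infimum and the maximum to be exchanged, so $\max_\nu h=H$. Since $|\bar f|\le\sigma$ and $\chi^*$ is continuous on $[-1,1]$, the function $h$ is weakly continuous.

\textbf{Integration.} Enumerate the uniform distributions on finite lists of rational points of $[-1,1]\times[0,1]$. Map them affinely onto the rectangle to obtain a weakly dense sequence $\nu_1,\nu_2,\dots$. Let $\nu_0$ be the point mass at $(0,\hat\pi)$, so that $h(\nu_0)=0$.

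Fix an integer $l$. At each $x$, select the first maximizer of $h$ among $\nu_0,\dots,\nu_l$, but select $\nu_0$ if $\max_{D_x}\|\ell\|_1>l$. After repeating entries to a common length, this measurable selection is a mixture with finite $q$. Its value of $h$ increases to $H$ as $l\to\infty$. Monotone convergence and optimization over $u$ give
\begin{equation}\label{eq:lag}
\sup\{\tau-tI-\lambda^Tq\}=\E H+\frac{v^2}{2t},
\end{equation}
where the supremum is over mixtures with finite $q$. In particular, $\Psi(b/m,\one)\le L(t,\lambda)$.

\textbf{Multipliers.} The function $\Psi$ is finite, nonnegative and nondecreasing. Given two mixtures, concatenate their lists after repetition to a common length, and average their values of $u$. This averages $\tau$ and $q$. It yields at most the average of $I$, because $I$ is convex in $(\bar\pi,\bar\pi\bar f,u)$.

Hence $\Psi$ is midpoint concave and locally bounded, so it is concave on the open orthant. Concavity and nonnegativity give the scaling inequality. Let $(t_0,\lambda)\ge0$ be a supergradient at $(b/m,\one)$. For every $t>t_0$ and every mixture with finite $q$,
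\[
\tau-tI-\lambda^Tq\le\Psi(b/m,\one)-t_0b/m-\|\lambda\|_1 .
\]
By \eqref{eq:lag}, $L(t,\lambda)\le\Psi(b/m,\one)+(t-t_0)b/m$. Let $t\downarrow t_0$. \qed

\subsection{Proof of Theorem~\ref{th:upper}}

Lemma~\ref{lem:tune} gives $\hat r/\rs\to1$ in probability. By the same lemma, after conditioning on the tuning sample, it suffices to treat a deterministic sequence $(t,\lambda)$ with $L=L(t,\lambda)\sim\rs$. Write
\[
w=w_{t,\lambda},\qquad \Delta=Rw(Z-\hat\mu),\qquad W=\hat\mu+\Delta,\qquad A=\E[\pi w^2\sigma^2].
\]

\textbf{Bias and variance.} We have $\E W-\E Z=\E[f(\pi w-1)]$. Combining \eqref{eq:key} with the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:bv}
|\E W-\E Z|+z\sqrt{\frac{v^2+A}m}\ \le\ |\E W-\E Z|+\frac{z^2t}{2m}+\frac{v^2+A}{2t}\ \le\ L .
\end{equation}
Next, $\E\Delta^2\le(1+o(1))A$ and
\[
2|\mathrm{Cov}(\hat\mu,\Delta)|=2|\mathrm{Cov}(\hat\mu,\pi wf)|\le2\kappa v\sqrt A\le\kappa(v^2+A).
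\]
Thus $\V[W]\le(1+o(1))(v^2+A)$. Define
\[
\beta=\frac{\E W-\theta(P)}{\rs},\qquad s^2=\frac{\V[W]}{(m-m_0)(\rs)^2}.
\]
Since $m_0=o(m)$ and $\theta(P)-\E Z=o(\rs)$, we obtain $|\beta|+zs\le1+o(1)$.

\textbf{Central limit theorem.} By \eqref{eq:bv}, $t\le2mL/z^2$ and $A\le mL^2/z^2$. Hence \eqref{eq:cap} gives
\[
\E|\Delta|^3\le K\,\E[\pi w^3\sigma^3]\le K\kappa tA\le C\kappa m^2(\rs)^3 .
\]
Also $\E|\hat\mu|^3\le C\le Cm^{3/2}(\rs)^3$. Therefore
\[
\frac{m\,\E|W-\E W|^3}{(m\rs)^3}\le C(\kappa+m^{-1/2})\to0 .
\]
Along any subsequence on which $(\beta,s)\to(\beta_0,s_0)$, Lyapunov's theorem shows that $(\hat\theta-\theta(P))/\rs$ converges in law to $\mathcal N(\beta_0,s_0^2)$. When $s_0=0$, the same follows from Chebyshev's inequality. This proves the normal approximation.

Finally, $|\beta_0|+zs_0\le1$ implies $c-|\beta_0|\ge(c-1)+zs_0\ge czs_0$ and $c>|\beta_0|$. This gives the tail bound. \qed

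\subsection{Proof of Theorem~\ref{th:eff}}

Fix $a\in(0,1)$ and $\varrho\in(0,1)$. Unmarked expectations are under $P^\star$.

\textbf{Bounded scores.} Let $e=(Z-\hat\mu)/\sigma$ and $e_T=e\one\{|e|\le T\}$. Choose $T$ so that $\E[e_T^2\mid X]\ge1-K/T\ge a$. Then $\xi=(e_T-\E[e_T\mid X])/\E[e_T^2\mid X]$ is bounded and satisfies
\[
\E[\xi\mid X]=0,\qquad\E[\xi e\mid X]=1,\qquad\E[\xi^2\mid X]\le1/a .
\]
If $v>0$, truncating $(\hat\mu-\theta^\star)/v$ in the same way gives a bounded $\zeta(X)$ with $\E\zeta=0$, $\E[\zeta\hat\mu]=v$ and $\E\zeta^2\le1/a$. If $v=0$, put $\zeta=0$.

\textbf{A hard mixture.} By Proposition~\ref{prop:dual}, some mixture has
\[
I\le az^2/(2m),\qquad q\le a\one,\qquad a^2\rs\le\tau\le\rs .
\]
We may assume that $u\ge0$, with $u=0$ if $v=0$. We may also assume that $\av f\ge0$. Indeed, changing all signs where $\av f<0$ leaves $I$ and $q$ unchanged and does not decrease $\tau$. Put
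\[
s_k=a\,(u\zeta+f_k\xi/\sigma).
\]
Then $\max_k\|s_k\|_\infty\le C(m^{-1/2}+\kappa)\to0$. Moreover,
\[
\E[\av s\varphi]=a\tau,\qquad \|\av s\|_*\le\E\av f+u\le C\tau .
\]
Assumption~\ref{ass:eff}\textbf{b} gives $\theta(P_{\pm\av s})=\theta^\star\pm a\tau+o(\tau)$.

\textbf{Realizing the mixture within the model.} Fix a sign. For a measurable map $k:\mathcal X\to\{1,\dots,M\}$ on the covariate space, consider the pair $(P_s,\pi)$ with $s=\pm s_{k(X)}$ and $\pi=\pi_{k(X)}$. Its covariate law is $P^\pm_X=(1\pm au\zeta)P^\star_X$, whatever the map $k$. Its outcome error is
\[
\pm af_{k(X)}/(1\pm au\zeta),
\]
which is at most $|f_{k(X)}|$ in absolute value for large $m$. So Assumption~\ref{ass:adm}\textbf{a} holds.

By Assumption~\ref{ass:eff}\textbf{c}, there are finitely many $g_l\in L^1(P^\star)$ with the following property. If $\E[sg_l]=\pm\E[\av sg_l]$ for all $l$, then $|\theta(P_s)-\theta(P_{\pm\av s})|\le\tau/m$. We include $\varphi$ among the $g_l$.

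Apply Lemma~\ref{lem:splice} under $P_X^\pm$, with $B=m^3$, to the functions
\[
\ell_j(x,|f_k(x)|,\pi_k(x))\qquad\text{and}\qquad\frac{\E[s_kg_l\mid X=x]}{1\pm au\zeta(x)} .
\]
Since $\ell_j$ is monotone in $e$, every realization of the random map has integrated losses at most $(1+o(1))a\le1$. Every realization also satisfies
\[
\E_{P_s}Z=\theta^\star\pm a\tau,\qquad\theta(P_s)=\theta^\star\pm a\tau+o(\tau).
\]
For large $m$ we have therefore constructed two priors on $\M_m(\varrho)$.

\textbf{Testing.} Let $\bar P$ be the law of one observation under $(P^\star,\bar\pi)$. Average the law of one observation over a constant $k\in\{1,\dots,M\}$. The result has density $\av{\pi(1\pm s)}$ with respect to $P^\star$ on $\{R=1\}$. It has density $(1-\bar\pi)(1\pm au\zeta)$ with respect to $P^\star_X$ on $\{R=0\}$. Hence it equals
\[
(1\pm S)\bar P,\qquad S=a\,(u\zeta+R\bar f\xi/\sigma).
\]
Under $\bar P$, the variable $S$ has mean zero, $\|S\|_\infty\to0$, and $\E S^2\le2aI\le a^2z^2/m$. By Lemmas~\ref{lem:splice} and \ref{lem:test}, every test between the two priors has total error at least $2\Phi(-az)-o(1)$. This exceeds $2\alpha$ for large $m$. Thus $\liminf\Rad(\M_m(\varrho))/\rs\ge a^3$, and we let $a\uparrow1$.

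\textbf{Matching upper bound.} By a diagonal argument, the lower bound persists for all $\varrho_m\to0$ that vanish slowly enough. Take any sequence of laws in $\M_m(\varrho_m)$. Their covariate densities with respect to $P_X^\star$ are $1+O(\varrho_m)$. So $v^2$, $\E H$ and $\rs$ change by factors $1+O(\varrho_m)$, and Assumption~\ref{ass:inf} holds with a larger $K$. Theorem~\ref{th:upper} applies along every such sequence, and hence uniformly. For each $c>1$ it gives $\Rad(\M_m(\varrho_m))\le c\,\rs$ for large $m$. \qed

\subsection{Proof of Theorem~\ref{th:finite}}

Let $w=w_{t,\lambda}$ and $\Delta=Rw(Y-\hat\mu)$.

\textbf{Part a, upper bound.} In the Hellinger case, $e^{\pm\asinh u}=1\pm u+\chi(u)$, and $\chi(u)$ is an increasing concave function of $u^2$. Jensen's inequality gives $\E\chi(\Delta/t)\le\E[\pi\chi(w\sigma/t)]$. Also $\pm\E\Delta\le\pm\E f+\E[|f||1-\pi w|]$. By \eqref{eq:key},
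\[
\E\,e^{\pm\asinh(\Delta/t)}\le\exp\big\{(\pm\E f+\E H+\|\lambda\|_1)/t\big\}.
\]
Since $\theta=\E\hat\mu+\E f$, Markov's inequality yields $\PP[\pm(\hat\theta^\circ-\theta)>L(t,\lambda)]\le e^{-b}=\alpha$.

\textbf{Two-point outcomes.} Take a mixture with $u=0$ and $q\le\one$. For each $k$ and each sign, use the propensity score $\pi_k$ and the outcome
\[
Y=\hat\mu+\sigma\xi,\qquad \xi\in\{-1,1\},\qquad \E[\xi\mid X]=\pm f_k/\sigma .
\]
Apply Lemma~\ref{lem:splice} to $f_k$ and to the losses. This gives two priors on $\M^\circ_1$ with $\theta=\E\hat\mu\pm\tau$. Their data laws are arbitrarily close in total variation to the $m$-fold products of $(1\pm S)\bar P$. Here $S=R\bar f\xi/\sigma$, and $\bar P$ has propensity score $\bar\pi$ and a symmetric sign $\xi$.

\textbf{Part a, lower bound.} Fix $y'\in(0,y)$ and suppose that $I\le y'/(m+y')$, so that $I/(1-I)\le y'/m$. Under $\bar P$ we have $\E\sqrt{1-S^2}=1-I$. Define
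\[
Q=\frac{\sqrt{1-S^2}}{1-I}\,\bar P,\qquad\Lambda=\frac12\log\frac{1+S}{1-S}.
\]
By symmetry, $\E_Q\Lambda=0$. The inequality $x_1x_2\log^2(x_1/x_2)\le(x_1-x_2)^2$ for positive $x_1,x_2$ gives $\sqrt{1-S^2}\,\Lambda^2\le2\chi^*(S)$. Hence $\E_Q\Lambda^2\le2I/(1-I)\le2y'/m$.

By Jensen's inequality, the smallest total error of a test between the two products satisfies
\[
\E\min_\pm\prod_i(1\pm S_i)\ \ge\ (1-I)^m\,\E_Q\exp\Big(-\Big|\sum_i\Lambda_i\Big|\Big)\ \ge\ e^{-y'-\sqrt{2y'}}>2\alpha .
\]
Thus $\Rad(\M^\circ)\ge\Psi(y'/(m+y'),\one)$. Since $y'<b$, Proposition~\ref{prop:dual} bounds this from below by $r^\circ y'/\{b(1+y'/m)\}$. Let $y'\uparrow y$.

\textbf{Part b.} For the upper bound, use the estimator $\E\hat\mu+m^{-1}\sum_i\Delta_i$. The proof of Theorem~\ref{th:upper} applies with $W=\E\hat\mu+\Delta$ and $v=0$. There is no covariance term, and $\E|\Delta|^3\le K\bar\kappa tA$.

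For the lower bound, choose a mixture with $u=0$, $I\le b/m$, $q\le\one$ and $\rs-\tau\le t/m^2$. Then $\tau\sim\rs$, because $t\le m\rs/b$. In the notation of the proof of Proposition~\ref{prop:dual}, completing the square gives
\[
h(\nu)+\frac{t\bar\pi}2\Big(\frac{\bar f}\sigma-\frac{w\sigma}t\Big)^2=G(w,\nu)\le H .
\]
Integrating, we obtain
\[
\E\big[\bar\pi(\bar f/\sigma-w\sigma/t)^2\big]\le2(L-\tau)/t\le2/m^2 .
\]
Fix $a\in(0,1)$ and use the two-point outcomes with $af_k$ in place of $f_k$. Then $m\E S^2\le a^2z^2$. Where $|\bar f|/\sigma>2\bar\kappa$, we have $|\bar f|/\sigma\le2|\bar f/\sigma-w\sigma/t|$. Therefore $m\E[S^2\one\{|S|>2\bar\kappa\}]\le8/m$. Lemma~\ref{lem:test} gives $\Rad(\M^\circ_K)\ge a\tau$ for large $m$. Let $a\uparrow1$. \qed

\subsection{Proof of Proposition~\ref{prop:counter}}

Let $X$ be uniform on $[0,1]$, with $\hat\mu=0$, $\sigma=1$ and $J=0$. Put $h=m^{-1/4}$ and $\epsilon=\one_{[0,h]}$, and let $\pi=\nu/(mh)$ be known, for a constant $\nu$. Proposition~\ref{prop:dual} and the Cauchy--Schwarz inequality give $\rs=h\min\{1,z/\sqrt\nu\}$. No label falls in $[0,h]$ with probability $(1-\nu/m)^m$.

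Take $\alpha=1/4$ and $\nu=0.6$, so that $\rs<0.872\,h$. The laws $Y=\pm\one_{[0,h]}(X)$ have means $\pm h$. They produce identical data on an event whose probability tends to $e^{-0.6}>2\alpha$. Hence $\Rad\ge h>1.14\,\rs$.

Take $\alpha=0.025$ and $\nu=z^2$, so that $\rs=h$. Put $\delta=0.003$. Let $\hat\theta$ be $\delta h$ times the sign of the first label $Y'$ in $[0,h]$, with zero counted as positive. Use a fair random sign if there is no such label.

Since $|\theta|\le h$, an overshoot larger than $(1-\delta)h$ requires $\hat\theta>0$ and $\theta/h<-(1-2\delta)$. The label $Y'$ has mean $\theta/h$ and second moment at most one. In this case Cauchy--Schwarz gives $\PP[Y'<0]\ge(\theta/h)^2\ge1-4\delta$. So the overshoot probability is at most $e^{-z^2}/2+4\delta<0.023$. Undershoots are bounded in the same way. \qed

\subsection{Proofs of the corollaries}

\textbf{Corollary~\ref{cor:clip}.} By \eqref{eq:cap}, we may restrict to $w\in[0,1/c]$. There the objective in \eqref{eq:H} equals
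\[
\epsilon\max\big\{1-\pi_-(w-cw^2/2),\ \ \pi_+(w+cw^2/2)-1\big\}.
\]
The first entry is nonincreasing and the second is nondecreasing. They cross where $dcw^2+2p_0w=2$, which gives both formulas.

The choices $w=0$ and $w=1/p_0$ give $H\le\epsilon\min\{1,(c+d)/p_0\}$. Dropping the quadratic term gives $H\ge\epsilon d/p_0$. Fixing $p=p_0$ gives $H\ge(\epsilon/2)\min\{1,c/p_0\}$. Averaging the last two bounds gives the factor $1/4$. \qed

\textbf{Corollary~\ref{cor:classical}.} For known $\pi$, Corollary~\ref{cor:clip} gives
\[
H=\frac{\sigma^2}{2t\pi}\big\{1-(1-t\epsilon\pi/\sigma^2)_+^2\big\}.
\]
Hence $L(t_0)=z\sqrt{V/m}\,(1-\mathcal D/2)$. Conversely, take the mixture with $u=v/t_0$ and the single function $f=\min\{\epsilon,\sigma^2/(t_0\pi)\}$. It has $I\le z^2/(2m)$. By Cauchy--Schwarz, $\tau\ge(V/t_0)(1-\sqrt{\mathcal D})$, and $V/t_0=z\sqrt{V/m}$. \qed

\textbf{Corollary~\ref{cor:tail}.} Put $y=c/\bar a$. For known $\pi$, the ratio $H/\epsilon$ equals $1-U/(2y)$ when $U\le y$, and $y/(2U)$ otherwise. For $y\le1$, integration gives
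\[
L=\frac{z^2}{2m\bar a\epsilon y}+\frac{\epsilon y^\gamma}{1-\gamma^2}+O(\epsilon y).
\]
Since $\E H\ge(\epsilon/2)\min\{1,y^\gamma\}$ for all $y$, near-minimizers have $y\to0$. The first two terms are minimized at $y^{1+\gamma}=(1-\gamma^2)z^2/(2\gamma m\bar a\epsilon^2)$, where their sum is $\epsilon y^\gamma/(1-\gamma)$.

For unknown $\pi$, we have $d\asymp\delta$ and $p_0\asymp\hat\pi+\delta$. Corollary~\ref{cor:clip} then gives $\E H\asymp\epsilon\min\{1,(y+\delta/\bar a)^\gamma\}$. Minimizing $L$ over $y$ gives the second claim. \qed

\textbf{Corollary~\ref{cor:l2}.} Take a mixture with $I\le z^2/(2m)$ and $q\le\one$. Put $\eta_k=\pi_k/\hat\pi-1$ and $g=\av{f(1+\eta)}=\bar\pi\bar f/\hat\pi$. Then
\begin{equation}\label{eq:l2}
\tau\le uv+\E g+\delta_\mu\delta_\pi,\qquad u^2+\E[\hat\pi g^2]\le(1+d)z^2/m .
\end{equation}
Also $|g|\le2\kappa$ and $\E g^2\le4\delta_\mu^2$. With $W=(m\hat\pi+\delta_\mu^{-2})^{-1}$, it follows that $\E[g^2/W]\le2z^2+4$. Splitting on the event $\{W>\kappa r_0\}$ gives
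\[
\E g\le2\kappa\,\PP[W>\kappa r_0]+\big((2z^2+4)\,\E[W\one\{W\le\kappa r_0\}]\big)^{1/2}\le Cr_0 .
\]
This proves the upper bound in part \textbf{a}. The lower bound follows from three feasible mixtures.
\begin{itemize}
\item Take $f=0$, $\pi=\hat\pi$ and $u=z/\sqrt m$. Then $\tau=zv/\sqrt m$.
\item Take $u=0$, $\pi=\hat\pi$ and $f=\min\{1,z\}\min\{\kappa,W/r_0\}$. Then $\E[f^2/W]\le\min\{1,z^2\}$ and $\tau=\min\{1,z\}r_0$.
\item Take $u=0$, $(f_1,\eta_1)=(\delta_\mu,-\delta_\pi)$ and $(f_2,\eta_2)=(-\delta_\mu\frac{1-\delta_\pi}{1+\delta_\pi},\delta_\pi)$. Then $\bar\pi=\hat\pi$, $\bar f=0$ and $\tau=\delta_\mu\delta_\pi/(1+\delta_\pi)$.
\end{itemize}

For part \textbf{b}, \eqref{eq:l2} and Cauchy--Schwarz give $\tau\le\delta_\mu\delta_\pi+z\sqrt{(1+d)V/m}$. Conversely, fix $a\in(0,1)$ and put $t_0=\sqrt{mV}/z$. In the third mixture, set $u=v/t_0$ and replace $f_k$ by $af_k+f_0$, where
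\[
f_0=\min\{(1-a)\delta_\mu,\ 1/(t_0\hat\pi)\}.
\]
The errors remain bounded by $\delta_\mu$. Moreover $\bar f=f_0$, so $I\le z^2/(2m)$. The tail condition gives
\[
\tau\ge\frac{a\delta_\mu\delta_\pi}{1+\delta_\pi}+(1-o(1))\,z\sqrt{V/m}.
\]
Let $a\uparrow1$. \qed

\section{Additional theoretical results}\label{sec:lemmas}

\begin{lemma}[Exact convexification]\label{lem:splice}
Let $P_X$ be non-atomic. Let $Q_1,\dots,Q_M$ be conditional laws of $(R,RY)$ given $X$, and let $g_1,\dots,g_M$ be integrable vector-valued functions of $X$. For every integer $B$ there is a random map $k:\mathcal X\to\{1,\dots,M\}$, with finitely many realizations, such that:
\begin{enumerate}[label=\textbf{\alph*.}]
\item every realization satisfies $\E[g_{k(X)}(X)]=\E\av{g(X)}$;
\item the law of $m$ observations from $P_X\otimes Q_{k(X)}$, averaged over the random map, is within $m^2/B$ in total variation of $(P_X\otimes\av Q)^{\otimes m}$.
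\end{enumerate}
\end{lemma}

\begin{proof}
Lyapunov's convexity theorem states that the range of a finite non-atomic vector measure is convex. Applying it repeatedly, partition $\mathcal X$ into cells $A_{jl}$, with $j\le B$ and $l\le M$. Each cell carries the fraction $1/(BM)$ of the vector measure $(1,g_1,\dots,g_M)\,dP_X$. Draw $U_1,\dots,U_B$ independently and uniformly modulo $M$, and set $k=l+U_j$ modulo $M$ on $A_{jl}$.

Each value of $k$ is used on exactly $B$ cells, which proves \textbf{a}. With probability at least $1-m^2/B$, the sampled covariates lie in distinct blocks $\bigcup_lA_{jl}$. Given such covariates, the indices $k(X_i)$ are independent and uniform. The two conditional laws of the data then coincide, which proves \textbf{b}.
\end{proof}

\begin{lemma}[Testing]\label{lem:test}
Under a sequence of laws $\bar P$, let $\E S=0$, $|S|\le1$ and $\limsup m\E S^2\le\varsigma^2$. Suppose that $m\E[S^2\one\{|S|>c\}]\to0$ for every $c>0$. Then every test between the $m$-fold products of $(1\pm S)\bar P$ has total error at least $2\Phi(-\varsigma)-o(1)$.
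\end{lemma}

\begin{proof}
Pass to a subsequence on which $m\E S^2\to\varsigma_0^2\le\varsigma^2$. The Lindeberg condition gives $\max_i|S_i|\to0$ and $\sum_iS_i^2\to\varsigma_0^2$ in probability. It also gives $\sum_iS_i\to\varsigma_0G$ in law, where $G$ is standard normal. Expanding logarithms, the two products $\prod_i(1\pm S_i)$ converge jointly in law to $\exp(\pm\varsigma_0G-\varsigma_0^2/2)$.

The smallest total error is $\E\min_\pm\prod_i(1\pm S_i)$. By Fatou's lemma, its lower limit is at least $\E\exp(-\varsigma_0|G|-\varsigma_0^2/2)=2\Phi(-\varsigma_0)$.
\end{proof}

\begin{lemma}[Tuning]\label{lem:tune}
Under Assumption~\ref{ass:inf}, for large $m$ and with probability at least $1-C\eta$,
\[
|\hat r-\rs|\le C\eta\rs\qquad\text{and}\qquad L(\hat t,\hat\lambda)\le(1+C\eta)\rs .
\]
\end{lemma}

\begin{proof}
Use the coordinates $\omega=(bt/m,\lambda)$. Each of $L$ and $\hat L$ equals $\|\omega\|_1$ plus a nonnegative function that is nonincreasing in every coordinate. Consider the grid
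\[
\Gamma=\eta\rs\,\{1,\dots,\lceil3/\eta\rceil\}^{J+1}.
\]
On $\Gamma$ we have $1/t\le b/(\eta m\rs)\le C\rs/\eta$. The empirical value of $v^2$ has mean squared error at most $C/m_0\le C\kappa_1$. Since $0\le H\le\kappa\sigma$, the empirical mean of $H$ has variance at most $K\kappa^2/m_0\le C\kappa_1(\rs)^2$. Chebyshev's inequality and a union bound give
\[
\PP\Big[\max_\Gamma|\hat L-L|>\eta\rs\Big]\le C\kappa_1\eta^{-(J+5)}=C\eta .
\]

Work on the complementary event. Round any $\omega\in[0,3\rs]^{J+1}$ up to a grid point $\omega^+\le\omega+\eta\rs\one$. Monotonicity gives
\[
\hat L(\omega^+)\le L(\omega)+(J+2)\eta\rs,\qquad L(\omega^+)\le\hat L(\omega)+(J+2)\eta\rs .
\]
The first inequality, applied to near-minimizers of $L$, gives $\hat r\le(1+C\eta)\rs$. Hence the selected point $\tilde\omega$ lies in $[0,3\rs]^{J+1}$. The second inequality then gives $\rs\le L(\tilde\omega^+)\le\hat r+C\eta\rs$.

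In particular $2\hat r\ge\rs$, so $\hat\omega=\tilde\omega+2\eta\hat r\one\ge\tilde\omega^+$. By monotonicity, $L(\hat\omega)\le L(\tilde\omega^+)+2(J+1)\eta\hat r\le(1+C\eta)\rs$.
\end{proof}

\section{Sufficient conditions for Assumption~\ref{ass:eff}}\label{sec:targets}

We check parts \textbf{b} and \textbf{c}, with expectations under $P^\star$. For the mean, both are immediate.

\textbf{Least squares.} Let $\theta=c^T\beta$, with $\E\|X\|^4$ and $\E Y^2$ finite and $\Sigma=\E[XX^T]$ invertible. Put $\Sigma_s=\E[(1+s)XX^T]$. The remainder in part \textbf{b} is
\[
c^T(\Sigma_s^{-1}-\Sigma^{-1})\,\E[sX(Y-X^T\beta^\star)]=O\big(\|\E[s\mid X]\|_2\,\|s\|_\infty\big).
\]
When $\E[s\mid X]$ is fixed, the target is an affine function of $\E[sXY]$. This gives part \textbf{c}.

\textbf{Quantiles.} Suppose that $Y$ has a continuous positive density near $\theta^\star$. Let $F$ and $F_s$ be its distribution functions under $P^\star$ and $P_s$. Increments of $F_s$ and $F$ agree up to a factor $1+O(\|s\|_\infty)$. Also $F_s(\theta^\star)-F(\theta^\star)=\E[s\one\{Y\le\theta^\star\}]$. Hence
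\[
\theta(P_s)-\theta^\star=(1+o(1))\,\E[s\varphi].
\]
Cauchy--Schwarz gives $|\E[s\varphi]|\le\max\{1,v\}\|s\|_*$, which proves part \textbf{b}. For each $y$, the value $F_s(y)$ is weak$^*$ continuous in $s$. Since $F_s$ is strictly increasing near $\theta^\star$, part \textbf{c} follows.

\textbf{Smooth functions of moments.} Let $\theta(P)=T(\E_Pg)$, where $g$ is a square-integrable vector and $T$ is twice continuously differentiable. Part \textbf{c} is immediate. The remainder in part \textbf{b} is $O(\E s^2)$, and $\E s^2\le C\|s\|_\infty\|s\|_*$ when $\sigma$ is bounded away from zero.

\end{document}
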